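\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{cond}{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol}
\newcommand{\wh}{\widehat}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\oDo}{\stackrel{d}{\longrightarrow}}
\newcommand{\oPo}{\stackrel{p}{\longrightarrow}}

\begin{document}

\title{\Large\bf Asymptotic normality of multivariate Mann-Whitney effects, one sample at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Rank-based MANOVA in Mann-Whitney effects rests on the joint asymptotic normality of the estimated effects. The standard proofs approximate the estimator by a linear statistic and control the error with empirical process theory or a projection argument. We give a proof in which no such error arises. If the true distributions are replaced by the empirical ones group by group, the centered estimator becomes exactly a sum of sample means, one per group, whose characteristic functions can be evaluated in turn. Ties, dependent components and singular covariance matrices need no separate treatment. The validity of the wild and of the group-wise bootstrap follows with little extra work.
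\end{abstract}

\noindent{\bf Keywords:} Central Limit Theorem; Multiple Samples; Rank-based Methods; Wild Bootstrap.

\section{Motivation and Introduction}\label{int}

Factorial experiments often have several endpoints which are ordinal or recorded in different units. Groups can then be compared through the effect $w=\int F_1\,dF_2$ of \citet{MW}. For $a$ groups, \citet{BKPP} built their inference on the unweighted averages of such effects, and \citet{DFP17,DFP20} extended this approach to $d$-variate data. The main theorem of \citet{DFP17} says that the vector of all $ad$ estimated effects is asymptotically normal.

The literature offers two standard routes to results of this kind. \emph{First}, one may combine Donsker's theorem, the Hadamard-differentiability of the Wilcoxon functional and the functional delta-method \citep{VW}. This is the route of \citet{DFP17}, who draw on \citet{DP}. \emph{Second}, one may use the projection method for $U$-statistics \citep{Hoe,Leh}; see \citet[Section~12.2]{vdV}. In the rank literature it is known as the asymptotic equivalence theorem \citep{BM,BKPP}, and \citet{BMP} treat two multivariate samples. Projection gives the simplest earlier proof that we know. Both routes have to show that the remainder in
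\begin{equation}\label{eq:old}
\wh w-w=-\int F_2\,d(\wh F_1-F_1)+\int F_1\,d(\wh F_2-F_2)+\text{remainder}
\end{equation}
still vanishes after multiplication by the square root of the sample size.

This step can be avoided. With one more hat, \eqref{eq:old} becomes an identity:
\begin{equation}\label{eq:new}
\wh w-w=-\int F_2\,d(\wh F_1-F_1)+\int \wh F_1\,d(\wh F_2-F_2).
\end{equation}
The first term is a centered mean of the first sample. Given that sample, the second term is a centered mean of the second one, and its variance stabilizes because $\wh F_1$ is consistent. From this observation we obtain the following.
\begin{enumerate}
\item We prove the main theorem of \citet{DFP17} in full generality. Beyond basic integration theory, the proof uses only the weak law of large numbers, a Taylor expansion and L\'evy's continuity theorem.
\item The limit covariance matrix appears directly as a sum of $a$ covariance matrices.
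\item We recover both bootstrap theorems of that paper. Its tail condition on the wild bootstrap multipliers turns out to be unnecessary.
\end{enumerate}

The devices we use have a long history. Identity \eqref{eq:new} is a Doob martingale decomposition with whole samples as steps, and removing conditional characteristic functions one by one is standard in martingale limit theory \citep{HH}. The closest earlier work known to us is that of \citet{Tho}, who conditioned on the first sample and used characteristic functions to prove a local limit theorem for the univariate two-sample rank sum. Conditional and unconditional normal limits are also combined in two-phase sampling \citep{CR} and, recently, for rank estimators in sensitivity analysis \citep{CGP}. Our contribution is to arrange these devices into a short proof for the general multivariate design.

Section~\ref{mod} fixes the notation and Section~\ref{asy} states the results. Section~\ref{dis} compares the argument with the projection proof. The proofs are in Appendix~\ref{app:proofs}, which begins with the complete proof of the main theorem. Appendix~\ref{app:cov} identifies our covariance matrix with the original one, and Appendix~\ref{app:cbs} treats the group-wise bootstrap.

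\section{Statistical Model}\label{mod}

We observe independent random vectors
\[
\bs X_{ik}=(X_{ijk})_{j=1}^d\sim P_i,\qquad i=1,\dots,a,\quad k=1,\dots,n_i,
\]
where $P_1,\dots,P_a$ are arbitrary distributions on $\R^d$. Write $N=\sum_i n_i$, $\bs X_i$ for the $i$-th sample, $\wh P_i$ for its empirical distribution, and $\bs X$ for all data. Let $c(u)=0,\frac12,1$ for $u<0$, $u=0$, $u>0$, respectively. The normalized marginal distribution functions and their averages are
\[
F_{ij}(x)=\int c(x-y_j)\,dP_i(\bs y),\qquad G_j=\frac1a\sum_{\ell=1}^aF_{\ell j}.
\]
An integral with respect to such a function means the integral with respect to the corresponding distribution. The pairwise and the unweighted effects are
\[
w_{\ell ij}=\int F_{\ell j}\,dF_{ij}=\iint c(x_j-y_j)\,dP_\ell(\bs y)\,dP_i(\bs x),
\qquad p_{ij}=\frac1a\sum_{\ell=1}^aw_{\ell ij},
\]
and $\bs p=(p_{11},p_{12},\dots,p_{ad})'$. A hat on any of these quantities indicates that every $P_i$ is replaced by $\wh P_i$. In particular, $\wh{\bs p}$ is the mid-rank estimator of \citet{DFP17}. Since $c(u)+c(-u)=1$, Fubini's theorem gives
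\begin{equation}\label{eq:anti}
w_{i\ell j}=1-w_{\ell ij},\qquad w_{iij}=\tfrac12
\end{equation}
for all distributions, empirical ones included.

Hypotheses take the form $H_0^p(\bs T):\bs T\bs p=\bs 0$ with a symmetric idempotent matrix $\bs T$. They are tested with the ANOVA-type statistic $T_N=N\wh{\bs p}'\bs T\wh{\bs p}$.

\section{Asymptotic Properties and Resampling Methods}\label{asy}

All limits are taken as $N\to\infty$, under the sample size assumption of \citet{DFP17}.

\begin{cond}\label{cond}
For each $i$, the fraction $n_i/N$ tends to some $\lambda_i\in(0,1)$.
\end{cond}

Let $\bs\psi_i:\R^d\to\R^{ad}$ have the $(\ell,j)$-th entry $\delta_{\ell i}G_j(x_j)-\frac1aF_{\ell j}(x_j)$, where $\delta_{\ell i}$ is Kronecker's delta, and put
\begin{equation}\label{eq:Sigma}
\bs\Sigma=\sum_{i=1}^a\frac1{\lambda_i}\Cov\big(\bs\psi_i(\bs X_{i1})\big).
\end{equation}
This matrix may be singular. The main theorem reads as follows.

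\begin{thm}[\citealp{DFP17}, Theorem~1]\label{thm:clt}
Under Condition~\ref{cond},
\[
\sqrt N(\wh{\bs p}-\bs p)\oDo\bs Z\sim N_{ad}(\bs 0,\bs\Sigma).
\]
\end{thm}

If $\bs T\bs p=\bs 0$, then $T_N=N(\wh{\bs p}-\bs p)'\bs T(\wh{\bs p}-\bs p)$. The continuous mapping theorem therefore gives the null limit of the test statistic.

\begin{cor}\label{cor}
Under Condition~\ref{cond} and $H_0^p(\bs T)$, we have $T_N\oDo\bs Z'\bs T\bs Z$.
\end{cor}

Critical values can be obtained by a wild bootstrap. Let $D_{ik}$ be i.i.d.\ copies of a fixed random variable with mean $0$ and variance $1$, independent of $\bs X$. Define
\begin{gather*}
F^\star_{ij}(x)=\frac1{n_i}\sum_{k=1}^{n_i}D_{ik}\{c(x-X_{ijk})-\wh F_{ij}(x)\},\qquad G_j^\star=\frac1a\sum_{\ell=1}^aF^\star_{\ell j},\\
p^\star_{ij}=\int G_j^\star\,d\wh F_{ij}-\int F^\star_{ij}\,d\wh G_j,\qquad
\bs p^\star=\sqrt N(p^\star_{11},p^\star_{12},\dots,p^\star_{ad})'.
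\end{gather*}
By \emph{conditional convergence in probability} we mean that the Prokhorov distance between the conditional law given $\bs X$ and the limit law tends to $0$ in probability. For both bootstraps considered here, the conditional law is determined by the finitely many values $c(X_{ijk}-X_{\ell jr})\in\{0,\frac12,1\}$. The distance is thus measurable, and outer probabilities are ordinary ones.

\begin{thm}\label{thm:wild}
Under Condition~\ref{cond}, $\bs p^\star\oDo\bs Z$ and hence ${\bs p^\star}'\bs T\bs p^\star\oDo\bs Z'\bs T\bs Z$, conditionally in probability, whether or not $H_0^p(\bs T)$ is true.
\end{thm}

This is Theorem~2 of \citet{DFP17} without the assumption $\int_0^\infty\sqrt{P(|D_{11}|>x)}\,dx<\infty$ made there.

\section{Conclusions and Discussion}\label{dis}

We have derived the asymptotic normality of $\wh{\bs p}$ from the fact that it is affine in each empirical distribution separately. No function spaces, Donsker theorems or Hadamard derivatives occur.

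The projection proof is elementary too, so it is the more demanding benchmark. It has four parts:
\begin{enumerate}
\item[(i)] split off a linear statistic as in \eqref{eq:old};
\item[(ii)] show that the remainder, a degenerate double sum, has second moment $o(1/N)$, for instance by sorting the terms of its square according to coinciding indices;
\item[(iii)] apply the central limit theorem to the linear statistic;
\item[(iv)] transfer the limit by Slutsky's lemma.
\end{enumerate}
Step~1 of our proof takes the place of (i). Step~2 is the textbook calculation behind (iii), done conditionally and written out in full. Parts (ii) and (iv), which make up the asymptotic equivalence argument, are gone. In exchange we need the tower property and the consistency of $\wh F_{\ell j}(x)$ at each fixed $x$, with no rate of convergence. Theorem~\ref{thm:clt} is thereby obtained from the same tools as the central limit theorem for a mean of bounded variables.

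The argument depends on the independence of the groups and on the affine structure. It does not directly cover estimators based on Kaplan-Meier curves, for which the delta-method remains the natural tool \citep{DP}.

\appendix

\section{Proofs}\label{app:proofs}

We write $\iota$ for the imaginary unit and use two standard facts. Means of i.i.d.\ bounded random variables converge to their expectation in $L^1$ (weak law of large numbers). Pointwise convergence of characteristic functions on $\R^{ad}$ to a characteristic function implies convergence in distribution (L\'evy's continuity theorem).

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $\bs t=(t_{ij})\in\R^{ad}$ and let
\[
f_i(\bs x)=\bs t'\bs\psi_i(\bs x)=\frac1a\sum_{\ell\ne i}\sum_{j=1}^d(t_{ij}-t_{\ell j})F_{\ell j}(x_j).
\]
Let $g_i$ be the same function with $\wh F_{\ell j}$ in place of $F_{\ell j}$ for all $\ell<i$. Both are bounded by $\tau=\sum_{i,j}|t_{ij}|$. Write $V_i(f)$ for the variance of a function $f$ under $P_i$.

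\emph{Step 1: replace one distribution at a time.} By \eqref{eq:anti}, the terms of $\bs t'\bs p=\frac1a\sum_{\ell,m,j}t_{mj}w_{\ell mj}$ that depend on $P_i$ add up to
\[
\frac1a\sum_{\ell\ne i}\sum_{j=1}^d\{t_{ij}w_{\ell ij}+t_{\ell j}(1-w_{\ell ij})\}=\int f_i\,dP_i+\text{const},
\]
and $f_i$ does not depend on $P_i$. So replacing $P_i$ by $\wh P_i$ changes $\bs t'\bs p$ by $\int f_i\,d(\wh P_i-P_i)$, whatever the other distributions are. Make these replacements in the order $i=1,\dots,a$. When it is the turn of $P_i$, the function $f_i$ has become $g_i$. Hence, exactly,
\begin{equation}\label{eq:sum}
\sqrt N\,\bs t'(\wh{\bs p}-\bs p)=S_1+\dots+S_a,\qquad
S_i=\frac{\sqrt N}{n_i}\sum_{k=1}^{n_i}\Big\{g_i(\bs X_{ik})-\int g_i\,dP_i\Big\}.
\end{equation}

\emph{Step 2: integrate out one sample at a time.} By the law of large numbers, $E|g_i(\bs x)-f_i(\bs x)|\to0$ for each $\bs x$. Comparing second moments and squared means, and using bounded convergence, we get
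\begin{equation}\label{eq:var}
E|V_i(g_i)-V_i(f_i)|\le4\tau\int E|g_i-f_i|\,dP_i\longrightarrow0.
\end{equation}
Given $\F_{i-1}=\sigma(\bs X_1,\dots,\bs X_{i-1})$, the function $g_i$ is fixed. Thus $S_i$ is conditionally a sum of $n_i$ i.i.d.\ centered terms, each bounded by $2\tau\sqrt N/n_i=O(N^{-1/2})$. Taylor's formula, with a non-random bound on the $O$-term, and \eqref{eq:var} yield
\[
E(e^{\iota S_i}\mid\F_{i-1})=\Big(1-\frac{NV_i(g_i)}{2n_i^2}+O(N^{-3/2})\Big)^{n_i}\oPo\gamma_i:=e^{-V_i(f_i)/(2\lambda_i)}.
\]
Since $S_1,\dots,S_{i-1}$ are $\F_{i-1}$-measurable,
\begin{equation}\label{eq:peel}
\big|Ee^{\iota(S_1+\dots+S_i)}-\gamma_i\,Ee^{\iota(S_1+\dots+S_{i-1})}\big|\le E\big|E(e^{\iota S_i}\mid\F_{i-1})-\gamma_i\big|,
\end{equation}
which tends to $0$ by bounded convergence. Applying this for $i=1,\dots,a$ gives
\[
Ee^{\iota\sqrt N\bs t'(\wh{\bs p}-\bs p)}\longrightarrow\gamma_1\cdots\gamma_a=e^{-\bs t'\bs\Sigma\bs t/2}.
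\]
L\'evy's continuity theorem completes the proof.
\end{proof}

For the bootstrap results we keep this notation. Let $\bs\Sigma_N$ be the matrix \eqref{eq:Sigma} with $N/n_i$ in place of $1/\lambda_i$, and let $\wh{\bs\Sigma}_N$ be $\bs\Sigma_N$ computed from $\wh P_1,\dots,\wh P_a$.

\begin{lem}\label{lem:cons}
Under Condition~\ref{cond}, $\wh{\bs\Sigma}_N\oPo\bs\Sigma$.
\end{lem}

\begin{proof}
We have $\bs t'\wh{\bs\Sigma}_N\bs t=\sum_i(N/n_i)\wh V_i(\wh f_i)$, where $\wh V_i$ is the variance under $\wh P_i$ and $\wh f_i$ is $f_i$ with all $F_{\ell j}$ replaced by $\wh F_{\ell j}$. The function $\wh f_i$ is independent of $\bs X_i$. Therefore, as in \eqref{eq:var},
\[
E|\wh V_i(\wh f_i)-\wh V_i(f_i)|\le4\tau\,E\int|\wh f_i-f_i|\,d\wh P_i=4\tau\int E|\wh f_i-f_i|\,dP_i\longrightarrow0.
\]
Moreover, $\wh V_i(f_i)\oPo V_i(f_i)$ by the law of large numbers. So $\bs t'\wh{\bs\Sigma}_N\bs t\oPo\bs t'\bs\Sigma\bs t$ for all $\bs t$, and both matrices are symmetric.
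\end{proof}

Every subsequence consequently has a further subsequence along which $\wh{\bs\Sigma}_N\to\bs\Sigma$ almost surely. To prove conditional convergence in probability, we may thus treat the data as fixed and assume $\wh{\bs\Sigma}_N\to\bs\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Any normalized distribution function $H$ satisfies $\int c(x-y)\,dH(x)=1-H(y)$. Hence
\[
\int F^\star_{\ell j}\,dH=-\frac1{n_\ell}\sum_{k=1}^{n_\ell}D_{\ell k}\Big\{H(X_{\ell jk})-\int H\,d\wh F_{\ell j}\Big\}.
\]
Using this with $H=\wh F_{ij}$ and $H=\wh G_j$ in the definition of $p^\star_{ij}$, we find
\[
\bs t'\bs p^\star=\sum_{i,k}u_{ik}D_{ik},\qquad u_{ik}=\frac{\sqrt N}{n_i}\Big\{\wh f_i(\bs X_{ik})-\int\wh f_i\,d\wh P_i\Big\}.
\]
Here $\max_{i,k}|u_{ik}|=O(N^{-1/2})$ and $\sum_{i,k}u_{ik}^2=\bs t'\wh{\bs\Sigma}_N\bs t\to\bs t'\bs\Sigma\bs t$. As $D_{11}$ has mean $0$ and variance $1$, we have $Ee^{\iota uD_{11}}=e^{-u^2/2}+o(u^2)$ for $u\to0$. The inequality $|\prod z_r-\prod z_r'|\le\sum|z_r-z_r'|$ for complex numbers of modulus at most $1$ now gives
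\[
E(e^{\iota\bs t'\bs p^\star}\mid\bs X)=e^{-\bs t'\wh{\bs\Sigma}_N\bs t/2}+o(1)\longrightarrow e^{-\bs t'\bs\Sigma\bs t/2}.
\]
The claims follow from L\'evy's theorem and the continuous mapping theorem.
\end{proof}

\section{Covariances}\label{app:cov}

We check that \eqref{eq:Sigma} is the matrix of \citet{DFP17}. Fix components $j,j'$ and abbreviate
\[
C_m(r,s)=\lambda_m^{-1}\Cov\big(F_{rj}(X_{mj1}),F_{sj'}(X_{mj'1})\big).
\]
The $(i,j)$-th entry of $\bs\psi_m(\bs x)$ equals $\frac1a\sum_\ell\{\delta_{mi}F_{\ell j}(x_j)-\delta_{m\ell}F_{ij}(x_j)\}$. By bilinearity, the entry of $\bs\Sigma$ in row $(i,j)$ and column $(i',j')$ is therefore
\[
\frac1{a^2}\sum_{\ell,\ell'=1}^a\big\{\delta_{\ell\ell'}C_\ell(i,i')-\delta_{\ell i'}C_\ell(i,\ell')+\delta_{ii'}C_i(\ell,\ell')-\delta_{i\ell'}C_i(\ell,i')\big\}.
\]
The expression in braces is the quantity $\sigma_{\ell ij,\ell'i'j'}$ in Appendix~B of \citet{DFP17}. Their covariance matrix is this same average over $\ell$ and $\ell'$, arranged in blocks.

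\section{Theory for the classical, group-wise bootstrap}\label{app:cbs}

Given $\bs X$, draw $n_i$ observations from $\wh P_i$ for each $i$, all independently, and let $\bs p^*$ be the effect estimator computed from them. The following is Theorem~3 of \citet{DFP17}.

\begin{thm}\label{thm:efron}
Under Condition~\ref{cond}, $\sqrt N(\bs p^*-\wh{\bs p})\oDo\bs Z$ and hence $N(\bs p^*-\wh{\bs p})'\bs T(\bs p^*-\wh{\bs p})\oDo\bs Z'\bs T\bs Z$, conditionally in probability, whether or not $H_0^p(\bs T)$ is true.
\end{thm}

In the spirit of \citet{BF}, we deduce it from a version of Theorem~\ref{thm:clt} that is uniform in the distributions. For this it suffices to record the constants in Step~2.

\begin{lem}\label{lem:unif}
For arbitrary distributions and sample sizes, let $n=\min_in_i$ and $u=\tau\sqrt{N/n}$. Then
\[
\big|Ee^{\iota\sqrt N\bs t'(\wh{\bs p}-\bs p)}-e^{-\bs t'\bs\Sigma_N\bs t/2}\big|\le\frac{a(u^2+u^3)}{\sqrt n}.
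\]
\end{lem}

\begin{proof}
Since $\Var\wh F_{\ell j}(x)\le1/(4n)$, we have $E|g_i(\bs x)-f_i(\bs x)|\le\tau/(2\sqrt n)$. The inequality in \eqref{eq:var} then gives $E|V_i(g_i)-V_i(f_i)|\le2\tau^2/\sqrt n$.

Put $\eta=\tau\sqrt N/n_i$. Given $\F_{i-1}$, compare a summand of $S_i$ with a centered normal variable of variance $NV_i(f_i)/n_i^2$. Both have variance at most $\eta^2$ and third absolute moment at most $2\eta^3$. Because $|e^{\iota y}-1-\iota y+y^2/2|\le|y|^3/6$, their characteristic functions at $1$ differ by at most
\[
\frac{N}{2n_i^2}|V_i(g_i)-V_i(f_i)|+\frac23\eta^3.
\]
Passing to $n_i$-th powers increases this bound by at most the factor $n_i$. With $\gamma_{i,N}=e^{-NV_i(f_i)/(2n_i)}$, we obtain
\[
E\big|E(e^{\iota S_i}\mid\F_{i-1})-\gamma_{i,N}\big|\le\frac{N\tau^2}{n_i\sqrt n}+\frac23n_i\eta^3\le\frac{u^2+u^3}{\sqrt n}.
\]
Inequality \eqref{eq:peel} also holds with $\gamma_{i,N}\le1$ in place of $\gamma_i$. Apply it for $i=1,\dots,a$ and use \eqref{eq:sum} and $\prod_i\gamma_{i,N}=e^{-\bs t'\bs\Sigma_N\bs t/2}$.
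\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efron}]
As before, fix the data and assume $\wh{\bs\Sigma}_N\to\bs\Sigma$. The bootstrap samples follow the model of Section~\ref{mod} with distributions $\wh P_i$, so their true effect vector is $\wh{\bs p}$. Under Condition~\ref{cond}, $u$ is bounded and $n\to\infty$. Lemma~\ref{lem:unif} therefore gives
\[
E\big(e^{\iota\sqrt N\bs t'(\bs p^*-\wh{\bs p})}\mid\bs X\big)=e^{-\bs t'\wh{\bs\Sigma}_N\bs t/2}+o(1)\longrightarrow e^{-\bs t'\bs\Sigma\bs t/2}.
\]
We conclude as in the proof of Theorem~\ref{thm:wild}.
\end{proof}

\end{document}
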